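\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,microtype}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tail}{Tail}

\title[Optimal Harnack inequalities in arbitrary cylinders]{Optimal Harnack inequalities in arbitrary cylinders for nonlocal doubly nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

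\begin{document}
\begin{abstract}
We prove Harnack inequalities without waiting time, in cylinders of arbitrary shape, for equations with measurable kernels modelled on
\[
(u^q)_t+\operatorname{P.V.}\int_{\R^N}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\,dy=0,\qquad p>1,\quad q>0.
\]
The Harnack constant depends on the ratio $\tau$ of the intrinsic time to the height of the cylinder, and we determine this dependence for all exponents. With $q_1=\frac{(p-1)(N+sp)}N$ and $q_c=\frac{N(p-1)}{(N-sp)_+}$, the best constant is an explicit power of $1+\tau$ for $q<q_1$, exponential in $\tau$ for $q=q_1$, finite for small but not for large $\tau$ when $q_1<q<q_c$, and always infinite for $q\ge q_c$. In the last range bounded solutions satisfy a Harnack inequality of H\"older type.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

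We study solutions of
\begin{equation}\label{eq}
(u^q)_t+\mathcal Lu=0\quad\text{in }\Omega_T:=\Omega\times(0,T),\qquad p>1,\quad q>0,
\end{equation}
which are nonnegative in $\Omega_T$ and may change sign elsewhere. The set $\Omega\subset\R^N$ is open and bounded, and
\begin{equation}\label{op}
\mathcal Lu(x,t)=\operatorname{P.V.}\int_{\R^N}K(x,y,t)\,\langle u(x,t)-u(y,t)\rangle^{p-1}dy,\qquad \langle z\rangle^{p-1}:=|z|^{p-2}z .
\end{equation}
The kernel is only measurable, and for some $s\in(0,1)$ and $K_1,K_2>0$ it satisfies
\begin{equation}\label{ker}
K_1|x-y|^{-N-sp}\le K(x,y,t)=K(y,x,t)\le K_2|x-y|^{-N-sp}.
\end{equation}
The \emph{data} are $N,s,p,q,K_1,K_2$; we allow $sp\ge N$. The letter $\gamma$ stands for positive constants determined by the data, not necessarily the same at each occurrence. Suprema and infima of $u$ are essential ones. Put
\[
d:=q-p+1,\qquad q_1:=\frac{(p-1)(N+sp)}{N},\qquad q_c:=\frac{N(p-1)}{(N-sp)_+},
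\]
so that $p-1<q_1<q_c\le\infty$. For $Q=Q_{\rho,\theta}(x_0,t_0):=B_\rho(x_0)\times[t_0-\theta,t_0]$ we write
\[
\Tail(u_-,Q)^q:=\int_{t_0-\theta}^{t_0}\int_{\R^N\setminus B_\rho(x_0)}\frac{u_-^{p-1}\,dx\,dt}{|x-x_0|^{N+sp}},\qquad
\I(Q)^q:=\int_{t_0-\theta}^{t_0}\int_{\R^N}\frac{u_+^{p-1}\,dx\,dt}{(\rho+|x-x_0|)^{N+sp}} .
\]
Weak solutions are defined in Section~\ref{sec:aux}. Our results concern numbers $\rho,\theta,k>0$ such that
\begin{equation}\label{hyp}
Q_{16\rho,\theta}(x_0,t_0)\subset\Omega_T,\qquad
\inf_{B_\rho(x_0)}u(\cdot,t_0)+\Tail\big(u_-,Q_{\rho,\theta}(x_0,t_0)\big)\le k ,
\end{equation}
and are expressed through the ratio
\[
\tau:=k^{d}\rho^{sp}/\theta .
\]

\begin{theorem}\label{th1}
Let $0<q<q_c$, and let $u$ be a local weak solution of \eqref{eq}--\eqref{ker} with $u\ge0$ in $\Omega_T$. There are $\nu,\tau_0\in(0,1]$ and $C>1$, depending only on the data, such that \eqref{hyp} implies
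\begin{equation}\label{main}
\sup_{Q_{\rho,\theta_*}(x_0,t_0)}u\le H(\tau)\,k,\qquad \theta_*:=\tfrac12\min\{\theta,\nu k^d\rho^{sp}\},
\end{equation}
where
\[
H(\tau)=\begin{cases}
C(1+\tau)^{\beta},\quad \beta:=\dfrac{N+sp}{N(q_1-q)},&\text{if }q<q_1,\\[2mm]
Ce^{C\tau},&\text{if }q=q_1,\\[1mm]
C,&\text{if }q_1<q<q_c\text{ and }\tau\le\tau_0 .
\end{cases}
\]
In particular, $\sup_{B_\rho(x_0)}u(\cdot,t_0)\le H(\tau)k$.
\end{theorem}

Only the values of the constants can be improved. Let $H^*(\tau)$ be the supremum of $k^{-1}\sup_{B_\rho(x_0)}u(\cdot,t_0)$ over all domains, all bounded and globally nonnegative local weak solutions for the kernel $K=|x-y|^{-N-sp}$, and all $\rho,\theta,k$ satisfying \eqref{hyp} with the given ratio $\tau$.

\begin{theorem}\label{th2}
There are $c,\tau_1>0$, depending only on $N,s,p,q$, such that
\begin{enumerate}
\item $H^*(\tau)\ge c(1+\tau)^\beta$ for all $\tau>0$, if $q<q_1$;
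\item $H^*(\tau)\ge ce^{c\tau}$ for all $\tau>0$, if $q=q_1$;
\item $H^*(\tau)=\infty$ for all $\tau\ge\tau_1$, if $q_1<q<q_c$;
\item $H^*(\tau)=\infty$ for all $\tau>0$, if $q\ge q_c$.
\end{enumerate}
\end{theorem}

For $q\ge q_c$ a Harnack inequality must therefore involve more information about $u$. An upper bound is enough.

\begin{theorem}\label{th3}
Let $q>p-1$ be arbitrary, and let $u$ be a local weak solution with $u\ge0$ in $\Omega_T$. There are $\sigma_0\in(0,1)$ and $C>1$, depending only on the data, such that if \eqref{hyp} holds with $\theta=M^d\rho^{sp}$ and $u\le M$ in $Q_{16\rho,\theta}(x_0,t_0)$, then
\[
\sup_{B_\rho(x_0)}u(\cdot,t_0)\le C\,k^{\sigma_0}M^{1-\sigma_0}.
\]
\end{theorem}

\begin{remark}
Take $\rho=\theta=1$ and $u\ge0$ in $\R^N\times(0,T)$, and let $\underline u$, $\overline u$ be the infimum and supremum of $u(\cdot,t_0)$ over $B_1(x_0)$. For $q<q_1$, and thus in the whole slow-diffusion range, \eqref{main} gives
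\begin{equation}\label{power}
\overline u\le\gamma\big(\underline u+\underline u^{\,1+d\beta}\big),\qquad 1+d\beta=\frac{spq}{N(q_1-q)}>0 .
\end{equation}
For $q=q_1$ it gives $\overline u\le\gamma\underline u\exp(\gamma\underline u^{\,d})$. For $q_1<q<q_c$, a small $\underline u$ controls $\overline u$, but a large one does not.
\end{remark}

The usual intrinsic estimates are a special case.

\begin{corollary}\label{cor}
Let $q$ and $u$ be as in Theorem~\ref{th1}. Suppose that $u$ is continuous and $u_0:=u(x_0,t_0)>0$, and put $\theta:=u_0^d\rho^{sp}$. There are $a,A,C>0$, depending only on the data and with $A=3a$ when $q\le p-1$, such that if
\[
Q_{16\rho,(A+a)\theta}(x_0,t_0+a\theta)\subset\Omega_T,\qquad \Tail\big(u_-,Q_{\rho,(A+a)\theta}(x_0,t_0+a\theta)\big)\le u_0/C,
\]
then
\begin{gather}
C^{-1}\sup_{B_\rho(x_0)\times[t_0-a\theta,t_0]}u\le u_0\le C\inf_{B_\rho(x_0)\times[t_0,t_0+a\theta]}u,\label{cor1}\\
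C^{-1}\I\big(Q_{\rho,a\theta}(x_0,t_0)\big)\le u_0\le C\,\I\big(Q_{\rho,a\theta/4}(x_0,t_0)\big).\label{cor2}
\end{gather}
\end{corollary}

The proofs start from two one-sided estimates. The first is a weak Harnack inequality, valid for all $p>1$ and $q>0$.

\begin{proposition}\label{pr1}
Let $u$ be a local weak super-solution with $u\ge0$ in $\Omega_T$. There is $\nu\in(0,1)$, depending only on the data, such that if \eqref{hyp} holds and $\theta\le\nu k^d\rho^{sp}$, then $\I(Q_{\rho,\theta}(x_0,t_0))\le\gamma k$.
\end{proposition}

The second involves the exponent $r_c:=Nd/(sp)$. Note that $r_c<p-1$ exactly when $q<q_1$, and $r_c<q$ exactly when $q<q_c$.

\begin{proposition}\label{pr2}
Let $0<q<q_c$, and let $u$ be a local weak sub-solution with $u\ge0$ in $\Omega_T$. Let $r\ge p-1$, $r>r_c$, $M>0$, $\theta=M^d\rho^{sp}$ and $Q_{2\rho,\theta}(x_0,t_0)\Subset\Omega_T$. Then, with $\gamma$ depending also on $r$,
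\[
\sup_{Q_{\rho,\theta/2}(x_0,t_0)}u\le\gamma M\bigg[1+\frac1{\rho^N\theta}\iint_{Q_{2\rho,\theta}(x_0,t_0)}\Big(\frac uM\Big)^r dx\,dt+\Big(\frac{\I(Q_{\rho,\theta}(x_0,t_0))}{M}\Big)^q\bigg]^\gamma .
\]
\end{proposition}

\subsection{Novelty and significance}

For the local equation $(u^q)_t=\Delta_pu$, intrinsic Harnack inequalities were obtained in \cite{BHSS} for $q<p-1$ and in \cite{BDGLS} for $p-1<q<N(p-1)/(N-p)_+$. The cases $q=1$ and $p=2$ are treated in the monograph \cite{DGV}. For linear nonlocal equations with measurable kernels the parabolic Harnack inequality is due to Kassmann and Weidner \cite{KW}. Liao and Weidner \cite{LW} showed that its two time intervals may overlap for global solutions, but not for local ones. The case $q=1$, $p>2$ was settled by Liao \cite{L26} and Prasad \cite{P}, and Prasad's estimate has no time gap. Ciani and Nakamura \cite{CN} treated $q=p-1$.

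Savchenko, Skrypnik and Yevgenieva proved an intrinsic Harnack inequality with a waiting time for $q<p-1$ in \cite{SSY}. They extended it to $p-1<q<q_1$ in \cite{SSY2}, and asked about $q_1\le q<q_c$. The strongest result known to us is that of Cassanello, De Filippis and Stanko \cite{CDS}, who obtain \eqref{cor1} and \eqref{cor2}, up to the values of the constants, for continuous solutions and all $q<q_c$. For $q_1\le q<q_c$ they require $u$ to be nonnegative in all of $\R^N$ and, because they use a comparison principle, $K$ to be independent of time.

These doubly nonlinear results assume that the intrinsic cylinder fits into the domain. At a fixed radius this excludes small values of $u$ when $q<p-1$, and large values when $q>p-1$. Theorem~\ref{th1} removes this assumption for $q\le q_1$, at a cost which Theorem~\ref{th2} shows to be exact. Theorem~\ref{th2} also shows that the assumption cannot be removed for $q>q_1$, and that the range $q<q_c$ cannot be enlarged. Theorem~\ref{th1} does not assume continuity or boundedness, and it covers time-dependent kernels and locally nonnegative solutions throughout $q<q_c$. Corollary~\ref{cor} contains \cite[Theorem 1.1]{SSY}, with $C_*=a$, and answers the question of \cite{SSY2} in the setting in which it was asked. We do not determine the best $\sigma_0$ in Theorem~\ref{th3}, or the exact threshold between $\tau_0$ and $\tau_1$.

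The exponent $q_1$ is not new. V\'azquez \cite{V14,V21} found that the decay of the fundamental solution changes there, for $p=2$ and for $q=1$, and the profiles in Section~\ref{sec:sharp} are modelled on his. Proposition~\ref{pr1} is essentially \cite[Lemma 3.2]{CDS}, which builds on ideas of Liao; see also \cite{L26,P}. We include a proof for completeness. Proposition~\ref{pr2} is a variant of the upper estimates in \cite{SSY,SSY2} that needs no a priori boundedness when $q<1$. The absorption of tails by time-dependent levels goes back to \cite{KW,L24}.

For $q<q_1$, Theorem~\ref{th1} follows from the two propositions by scaling. For $q\ge q_1$ the integral controlled by Proposition~\ref{pr1} is too weak to be used in Proposition~\ref{pr2}. The main new step, in Section~\ref{sec:levels}, closes this gap by transferring smallness from one truncation level to the next. It combines Moser's negative powers \cite{M}, truncation estimates in the spirit of \cite{BG}, and a lower bound for the kernel on the complement of a small set, as in \cite{SV}.

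\subsection{Structure of the paper}
Section~\ref{sec:aux} contains the definitions, the energy estimates and a De Giorgi type lemma. Section~\ref{sec:levels} develops the iteration over levels. Propositions~\ref{pr1} and~\ref{pr2} are proved in Sections~\ref{sec:pr1} and~\ref{sec:pr2}, and Theorem~\ref{th1} with its corollary in Section~\ref{sec:th1}. Sections~\ref{sec:sharp} and~\ref{sec:sub} prove Theorems~\ref{th2} and~\ref{th3}.

\section{Auxiliary Propositions}\label{sec:aux}

\subsection{Definitions and Notations}
We write $a\asymp b$ for $\gamma^{-1}b\le a\le\gamma b$, and $[v]$ for the Gagliardo seminorm of $W^{s,p}(\R^N)$. The space $W_0^{s,p}(U)$ consists of the functions in $W^{s,p}(\R^N)$ that vanish outside $U$. Set
\[
\E_t(u,\varphi):=\frac12\iint_{\R^N\times\R^N}K(x,y,t)\,\langle u(x)-u(y)\rangle^{p-1}\big(\varphi(x)-\varphi(y)\big)\,dx\,dy .
\]

\begin{definition}
Let $u:\R^N\times(0,T)\to\R$ be measurable and nonnegative in $\Omega_T$, with
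\[
u\in C_{\rm loc}(0,T;L^{q+1}_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T;W^{s,p}_{\rm loc}(\Omega)),\qquad
\frac{|u|^{p-1}}{(1+|x|)^{N+sp}}\in L^1_{\rm loc}(0,T;L^1(\R^N)).
\]
We call $u$ a local weak sub(super)-solution if
\[
\int_Uu^q\varphi\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_Uu^q\varphi_t\,dx\,dt+\int_{t_1}^{t_2}\E_t(u,\varphi)\,dt\le(\ge)\,0
\]
for all open $U\Subset\Omega$, all $[t_1,t_2]\subset(0,T)$ and all $0\le\varphi\in W^{1,q+1}(t_1,t_2;L^{q+1}(U))\cap L^p(t_1,t_2;W^{s,p}_0(U))$. It is a local weak solution if both inequalities hold.
\end{definition}

This is the definition of \cite{SSY}, except for the factor $\frac12$, which only rescales $K$. By continuity in time, a bound that holds almost everywhere in a cylinder holds almost everywhere on each of its time slices.

For $M,\rho>0$ the function $M^{-1}u(x_0+\rho x,t_0+M^d\rho^{sp}t)$ solves an equation with the same data. Under this scaling $\Tail$, $\I$ and $k$ are divided by $M$, and $\tau$ does not change. We translate freely, and omit the vertex of a cylinder when it is $(0,0)$. We put
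\[
g_+(t):=\int_{\R^N}\frac{u_+(y,t)^{p-1}}{(1+|y|)^{N+sp}}\,dy,\qquad g_-(t):=\int_{\R^N\setminus B_1}\frac{u_-(y,t)^{p-1}}{|y|^{N+sp}}\,dy .
\]
All spatial cutoff functions have the form $\zeta_{U,\delta}:=\min\{1,(2\delta^{-1}\operatorname{dist}(\cdot,U^c)-1)_+\}$. They satisfy
\begin{equation}\label{cut}
\int_{\R^N}\frac{|\zeta(x)-\zeta(y)|^p}{|x-y|^{N+sp}}\,dy\le\gamma\delta^{-sp}\quad(x\in\R^N),\qquad
\int_{U^c}\frac{dy}{|x-y|^{N+sp}}\le\gamma\delta^{-sp}\quad(x\in\operatorname{supp}\zeta).
\end{equation}

Let $\chi:=N/(N-sp)$ if $sp<N$ and $\chi:=q+1$ otherwise, and let $\kappa:=1-1/\chi$. The fractional Sobolev embedding \cite{DPV} gives
\begin{equation}\label{sob}
\|v\|_{\chi p}^p\le\gamma[v]^p\qquad\text{for }v\in W_0^{s,p}(B_{16}).
\end{equation}
If $q<q_c$, then $\chi p\ge q+1$. We also use two standard iteration lemmas \cite[Lemmas 7.1 and 6.1]{G}.
\begin{itemize}
\item[(I1)] If $0\le Y_{j+1}\le\gamma2^{\gamma j}Y_j^{1+\kappa}$ and $Y_0$ is small enough in terms of $\gamma,\kappa$, then $Y_j\to0$.
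\item[(I2)] If $\phi\ge0$ is bounded on $[a,b]$ and $\phi(\sigma)\le\frac12\phi(\sigma')+A(\sigma'-\sigma)^{-\gamma}$ whenever $\sigma<\sigma'$, then $\phi(a)\le c(\gamma)A(b-a)^{-\gamma}$.
\end{itemize}

\subsection{Algebraic Lemma}
\begin{lemma}\label{alg}
For $a>b\ge0$ and $\zeta_1,\zeta_2\ge0$,
\[
a\zeta_1^p-b\zeta_2^p\ge\tfrac12(a-b)\zeta_1^p-\gamma\Big(b+\frac{b^p}{(a-b)^{p-1}}\Big)|\zeta_1-\zeta_2|^p .
\]
\end{lemma}
\begin{proof}
The left side equals $(a-b)\zeta_1^p-b(\zeta_2^p-\zeta_1^p)$. Use $\zeta_2^p-\zeta_1^p\le\gamma\zeta_1^{p-1}|\zeta_1-\zeta_2|+\gamma|\zeta_1-\zeta_2|^p$ and Young's inequality.
\end{proof}

\subsection{Energy Estimates}
In this subsection $U\Subset\Omega$ is open and $\zeta=\zeta_{U,\delta}$. The first lemma is a version of the chain rule of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{chain}
Let $u$ be a sub(super)-solution. Let $\xi\ge0$ be Lipschitz and $\ell$ absolutely continuous on $[t_1,t_2]\subset(0,T)$. Let $f(z,\lambda)\ge0$ and $F(z,\lambda)$ be continuous for $z\ge0$ and $\lambda$ in the range of $\ell$. Assume that $f$ is monotone and uniformly Lipschitz in $z$, that $\partial_zF=qz^{q-1}f$, and that $\partial_\lambda F$ is continuous and $O((1+z)^{q+1})$. Then, with $f,F,\partial_\lambda F$ evaluated at $(u,\ell)$,
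\[
\int_UF\zeta^p\xi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\xi\,\E_t(u,f\zeta^p)\,dt\le(\ge)\int_{t_1}^{t_2}\!\!\int_U\big(F\xi'+\ell'\,\partial_\lambda F\,\xi\big)\zeta^p\,dx\,dt .
\]
\end{lemma}
\begin{proof}
First let $\ell$ be constant and $\xi$ compactly supported in $(t_1,t_2)$. Put $\phi=f(u)\zeta^p\xi$ and test with $\phi_h(t)=h^{-1}\int_t^{t+h}\phi$, where $h\ne0$ is small. The parabolic term equals $\iint h^{-1}(u^q(t)-u^q(t-h))\phi(t)$. As a function of $z^q$, $F$ is convex or concave with derivative $f$. Hence
\[
f(u(t))\big(u^q(t)-u^q(t-h)\big)-\big(F(u(t))-F(u(t-h))\big)
\]
has a fixed sign. By choosing the sign of $h$, we can therefore bound the parabolic term from either side by $\iint h^{-1}(F(u(t))-F(u(t-h)))\zeta^p\xi$, which tends to $-\iint F\zeta^p\xi'$. The diffusion term converges because $\phi_h\to\phi$ both in $L^p(W_0^{s,p}(U))$ and in $C(L^1(U))$; the latter convergence handles the tail, which is integrable in time. A general $\xi$ is obtained by approximation, since $t\mapsto\int F(u)\zeta^p$ is continuous.

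For general $\ell$, take a partition $\{s_i\}$ of $[t_1,t_2]$, freeze $\ell$ at $\ell(s_i)$ on $[s_i,s_{i+1}]$, and add the resulting inequalities. The jumps at the nodes contribute
\[
\sum_i\int_{s_i}^{s_{i+1}}\ell'(t)\int_U\partial_\lambda F\big(u(s_{i+1}),\ell(t)\big)\zeta^p\xi(s_{i+1})\,dx\,dt .
\]
As the mesh tends to zero this converges to $\iint\ell'\partial_\lambda F\zeta^p\xi$, because $u\in C(L^{q+1}(U))$. The other terms converge by dominated convergence.
\end{proof}

Next fix a time, and let $f(z)\ge0$ be Lipschitz, monotone, and strictly monotone where it is positive. Below, the upper sign refers to nondecreasing $f$ and the lower sign to nonincreasing $f$. With $w=f(u)$, put
\begin{gather*}
\D:=\iint_{U\times U}\frac{|u(x)-u(y)|^{p-1}(w(x)-w(y))_+\,\zeta^p(x)}{|x-y|^{N+sp}}\,dx\,dy,\\
\T:=\pm\int_Uw(x)\zeta^p(x)\int_{U^c}K\,\langle u(x)-u(y)\rangle^{p-1}dy\,dx .
\end{gather*}
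We call $f$ a \emph{truncation} if it vanishes on one side of some level and $|f'|\asymp1$ on the other side.

\begin{lemma}\label{diff}
Suppose that a function $e\ge0$ satisfies
\begin{equation}\label{econd}
|z-z'|^{p-1}\Big(f(z')+\frac{f(z')^p}{(f(z)-f(z'))^{p-1}}\Big)\le e(z)+e(z')\quad\text{whenever }f(z)>f(z')>0 .
\end{equation}
Then
\begin{equation}\label{diff1}
\pm\E_t(u,w\zeta^p)\ge\tfrac12K_1\D-\gamma\delta^{-sp}\int_Ue(u)\,dx+\T .
\end{equation}
For a truncation one may take $e=\gamma f^p$, and if also $U\subset B_{16}$, then
\begin{equation}\label{diff2}
\pm\E_t(u,w\zeta^p)\ge\gamma^{-1}\big(\D+\|w\zeta\|_{\chi p}^p\big)-\gamma\delta^{-sp}\int_Uw^p\,dx+\T .
\end{equation}
\end{lemma}
\begin{proof}
By symmetry, $\pm\E_t-\T$ is the integral of $K|u(x)-u(y)|^{p-1}(w(x)\zeta^p(x)-w(y)\zeta^p(y))$ over the pairs in $U\times U$ with $\pm(u(x)-u(y))>0$. For such a pair either $w(y)=0$, and there is nothing to estimate, or $w(x)>w(y)>0$, and Lemma~\ref{alg} applies. With \eqref{econd} and \eqref{cut} this gives \eqref{diff1}.

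For a truncation, $|z-z'|\le\gamma(f(z)-f(z'))$ in \eqref{econd}, so $e=\gamma f^p$ is admissible. Moreover, when $w(x)\ge w(y)$,
\[
|w\zeta(x)-w\zeta(y)|^p\le\gamma|u(x)-u(y)|^{p-1}(w(x)-w(y))\zeta^p(x)+\gamma w^p(y)|\zeta(x)-\zeta(y)|^p .
\]
By \eqref{cut}, $[w\zeta]^p\le\gamma\D+\gamma\delta^{-sp}\int_Uw^p$, and \eqref{diff2} follows from \eqref{sob}.
\end{proof}

Taking $f(z)=z$ in the two lemmas, we find that every sub-solution satisfies
\begin{equation}\label{basic}
\int_Uu^{q+1}\zeta^p\,dx\Big|_{t_1}^{t_2}\le\gamma\int_{t_1}^{t_2}\!\!\int_U\bigg[\delta^{-sp}u^p+u\zeta^p\int_{U^c}\frac{u_+(y,t)^{p-1}}{|x-y|^{N+sp}}\,dy\bigg]dx\,dt .
\end{equation}

\subsection{De Giorgi Type Lemma}
\begin{lemma}\label{DG}
Let $q<q_c$ and $m:=\max\{p,q+1\}$. There is $\nu_1>0$, depending only on the data, such that if $u$ is a sub-solution, $Q_{1,1}\Subset\Omega_T$ and
\[
\iint_{Q_{1,1}}u^m\,dx\,dt+\I(Q_{1,1})^q\le\nu_1,
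\]
then $u\le1$ in $Q_{1/2,1/2}$.
\end{lemma}
\begin{proof}
For $j\ge0$ let $\rho_j=\frac12(1+2^{-j})$, $U_j=B_{\rho_j}$ and $I_j=[-\rho_j,0]$. Define recursively
\begin{gather*}
\ell_j(t):=\tfrac12-2^{-j-2}+\Gamma\int_{-1}^t\Big(g_++\sum_{i<j}2^{i(N+sp)}h_i\Big)dt',\qquad
A_j:=(U_j\times I_j)\cap\{u^q>\ell_j\},\\
h_j(t):=\int_{A_j(t)}u^{p-1}dx,\qquad Y_j:=\iint_{A_j}u^m\,dx\,dt,
\end{gather*}
where $A_j(t)$ is the time slice of $A_j$ and $\Gamma$ is fixed below. Then $\ell_j\ge\frac14$, $\ell_{j+1}\ge\ell_j+2^{-j-3}$ and $\int h_j\,dt\le\gamma Y_j$. We prove by induction that $Y_j\le\nu_1D^{-j}$ for a large constant $D\ge2^{N+sp+1}$. This holds for $j=0$. If it holds up to $j$, then $\ell_j\le\ell_{j+1}\le\frac12+\gamma\Gamma\nu_1\le1$ for small $\nu_1$.

We apply Lemma~\ref{chain} on $I_j$ with $\ell=\ell_j$, $\zeta=\zeta_{U_j,\rho_j-\rho_{j+1}}$ and
\[
f(z,\lambda)=\phi(z^q-\lambda),\qquad F(z,\lambda)=\int_0^{z^q-\lambda}\phi(v)\,dv,\qquad\phi(v):=(1+v_+)^{1/q}-1 .
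\]
The function $\xi\in[0,1]$ vanishes at $-\rho_j$, equals $1$ on $I_{j+1}$, and has $|\xi'|\le\gamma2^j$. We have $\partial_\lambda F=-f$. For $\lambda\in[\frac14,1]$ and $z^q>\lambda$,
\[
\partial_zf=\Big(\frac{z^q}{1+z^q-\lambda}\Big)^{1-1/q}\asymp1,
\]
so $f$ is a truncation. Let $w=f(u,\ell_j)$.

To estimate $\T$ from below, only points $x\in\operatorname{supp}\zeta$, $y\notin U_j$ with $w(x)>0$ and $u(y)>u(x)$ matter. If $y\in U_i\setminus U_{i+1}$ with $i<j$, then $y\in A_i(t)$ and $|x-y|\ge2^{-i-4}$. If $y\notin B_1$, then $|x-y|\ge\gamma^{-1}(1+|y|)$. Hence $\T\ge-\ell_j'\int w\zeta^p$ once $\Gamma$ is large in terms of the data, and $\T$ is cancelled by the term $\ell_j'\partial_\lambda F$.

On $A_j$ we have $w^p+F\le\gamma u^m$. On $A_{j+1}$ we have $u^q-\ell_j\ge2^{-j-4}u^q$, so $w\ge\gamma^{-1}2^{-j}u$ and $F\ge\gamma^{-1}4^{-j}u^{q+1}$. Thus Lemma~\ref{chain} and \eqref{diff2} give
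\[
\sup_{t}\int_{A_{j+1}(t)}u^{q+1}dx+\int_{I_{j+1}}\Big(\int_{A_{j+1}(t)}u^{\chi p}dx\Big)^{1/\chi}dt\le\gamma2^{\gamma j}Y_j .
\]
Since $\chi p\ge q+1$, we have $m\le p+(q+1)\kappa$. As $u^q\ge\frac14$ on $A_{j+1}$, H\"older's inequality yields
\[
Y_{j+1}\le\gamma\iint_{A_{j+1}}u^{p+(q+1)\kappa}\le\gamma2^{\gamma j}Y_j^{1+\kappa}.
\]
This closes the induction if $D^\kappa\ge2^\gamma$ and $\nu_1$ is small. Finally, $Q_{1/2,1/2}\cap\{u>1\}\subset A_j$ for all $j$.
\end{proof}

\section{Propagation of Smallness Across Levels}\label{sec:levels}

Throughout this section $q_1\le q<q_c$, so that $p-1\le r_c<q$. The function $u$ is a super-solution, $Q_{16,1}\subset\Omega_T$, and
\begin{equation}\label{X}
\int_{-1}^0(g_++g_-)\,dt\le X\qquad\text{for some }X\ge1 .
\end{equation}
Set
\[
\alpha:=\frac{sp}N,\qquad\eta:=\frac{q-r_c}2,\qquad r:=r_c+\eta=q-\eta,\qquad
b(L,R,t):=L^{-\eta}\int_{B_R}\min\{u(x,t),L\}^r\,dx .
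\]
Note that $d=\alpha r_c$. We say that $\PP(L,\sigma,\mu)$ holds if $b(L,12-\sigma,t)\le\mu$ for some $t\in[-\sigma,0]$. This property persists when $\sigma$ or $\mu$ increases. If $q=q_1$, then $r_c=p-1$, and summing two geometric series gives, for $z\ge0$ and $L>0$,
\begin{equation}\label{sum}
\sum_{i\ge1}(2^iL)^{-\eta}\min\{z,2^iL\}^r\le\gamma L^{-\eta}\min\{z,L\}^r+\gamma z^{p-1}\mathbf 1_{\{z>L\}}\le\gamma z^{p-1}.
\end{equation}

\subsection{Passing to a Higher Level}
\begin{lemma}\label{step}
There are $\gamma_0,\gamma_1\ge1$, depending only on the data, with the following property. Suppose that $\PP(L,\sigma,\mu)$ holds, where $L\ge1$, and that $\delta>0$ satisfies $\sigma+\delta\le\frac12$ and
\begin{equation}\label{side}
\delta^{-sp}XL^{-\eta}\le\mu\le L^{r_c}/\gamma_0 .
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $|B_8\cap\{u(\cdot,t')>L\}|\le\gamma\mu L^{-r_c}$ for all $t'\in[-1,-\frac12]$;
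\item[(ii)] $\PP\big(\Lambda L,\sigma+\delta,\gamma_1\Lambda^{-\eta}\mu+\gamma_1\Lambda^{r_c}\delta^{-1}\mu^{1+\alpha}\big)$ holds for every $\Lambda\ge1$;
\item[(iii)] if $q=q_1$ and $J\ge1$ is an integer, then $\PP\big(L',\sigma+\delta,\gamma_1J^{-1}(\mu+\delta^{-1}\mu^{1+\alpha})\big)$ holds for some $L'\in[L,2^JL]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=12-\sigma$, and let $t\in[-\sigma,0]$ satisfy $b(L,R,t)\le\mu$. Take $U=B_R$, $\zeta=\zeta_{U,\delta}$ and
\[
f(z)=\big((1+z)^{-\eta}-(1+L)^{-\eta}\big)_+,\qquad F(z)=q\int_0^zv^{q-1}f(v)\,dv .
\]
For $1\le y\le L$ and $v\le y/2$ we have $f(v)\ge\gamma^{-1}y^{-\eta}$, while always $f(v)\le v^{-\eta}$. Hence
\[
\gamma^{-1}\min\{z,L\}^r-1\le F(z)\le\gamma\min\{z,L\}^r .
\]
For $z<z'<L$ we have $f(z)-f(z')\ge\eta(1+z')^{-1-\eta}(z'-z)$ and $f(z')\le(1+z')^{-\eta}$. Thus \eqref{econd} holds with $e(z)=\gamma(1+z)^{p-1}$, uniformly in $L$.

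Since $f\le1$ and $u_-=0$ in $B_{16}$, \eqref{cut} gives $\T\ge-\gamma\delta^{-sp}g_+-\gamma g_-$. By \eqref{diff1},
\[
-\E_{t'}(u,f(u)\zeta^p)\ge\tfrac12K_1\D-\gamma\delta^{-sp}(1+g_++g_-).
\]
Lemma~\ref{chain} on $[t',t]$, together with \eqref{X} and \eqref{side}, now yields
\begin{equation}\label{back}
\sup_{-1\le t'\le t}\int_{B_{R-\delta}}\min\{u(x,t'),L\}^rdx+\int_{-1}^t\D\,dt'\le\gamma\mu L^\eta+\gamma\delta^{-sp}X\le\gamma\mu L^\eta .
\end{equation}
In particular, $|B_{R-\delta}\cap\{u(\cdot,t')>L/2\}|\le\gamma\mu L^{-r_c}$ for $t'\le t$, which proves (i).

Define $\varrho$ by $\varrho^N=\gamma_0\mu L^{-r_c}$, so that $\varrho\le1$. For $y\in B_{R-\delta}$ the set $B_\varrho(y)\cap B_{R-\delta}$ contains a ball of radius $\varrho/2$. If $\gamma_0$ is large, then $u(x,t')\le L/2$ on at least half of that ball. For such $x$, and for $u(y,t')>L$,
\[
|u(x)-u(y)|\ge\tfrac12u(y),\qquad f(u(x))-f(u(y))\ge\gamma^{-1}L^{-\eta}.
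\]
Therefore $\D\ge\gamma^{-1}L^{-\eta}\varrho^{-sp}\int_{B_{R-\delta}\cap\{u>L\}}u^{p-1}dy$. Since $2\eta-\alpha r_c=p-1-r_c$, \eqref{back} provides a time $t'\in[t-\delta,t]$ at which
\begin{equation}\label{marc}
\int_{B_{R-\delta}\cap\{u>L\}}u^{p-1}dy\le\gamma\delta^{-1}L^{p-1-r_c}\mu^{1+\alpha}.
\end{equation}
Assertion (ii) follows from \eqref{back}, \eqref{marc} and
\[
\min\{u,\Lambda L\}^r\le\min\{u,L\}^r+(\Lambda L)^{r-p+1}u^{p-1}\mathbf 1_{\{u>L\}} .
\]
If $q=q_1$, then \eqref{sum} gives $\sum_{i\ge1}b(2^iL,R-\delta,t')\le\gamma(\mu+\delta^{-1}\mu^{1+\alpha})$. The smallest of the first $J$ terms gives (iii).
\end{proof}

\subsection{Higher Integrability}
\begin{lemma}\label{higher}
There is $\bar\mu\in(0,1/\gamma_0]$, depending only on the data, such that if
\begin{equation}\label{start}
\PP(L,\tfrac14,\bar\mu)\ \text{ holds}\qquad\text{and}\qquad L^\eta\ge8^{sp}X/\bar\mu,
\end{equation}
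then $\int_{B_8}u(x,t)^{r_c+\eta/4}dx\le\gamma L^q$ for all $t\in[-1,-\frac12]$.
\end{lemma}
\begin{proof}
Fix $\Lambda$ by $\Lambda^{\eta/2}=\max\{2\gamma_1,2^{sp},2^{1/\alpha}\}$, and then $\bar\mu\le1/\gamma_0$ with $16\gamma_1\Lambda^{r_c+\eta/2}\bar\mu^\alpha\le1$. Put
\[
L_j=\Lambda^jL,\qquad\mu_j=\Lambda^{-j\eta/2}\bar\mu,\qquad\sigma_j=\tfrac12-2^{-j-2},\qquad\delta_j=2^{-j-3}.
\]
By these choices \eqref{side} holds for $(L_j,\mu_j,\delta_j)$, and both $\gamma_1\Lambda^{-\eta}\mu_j$ and $\gamma_1\Lambda^{r_c}\delta_j^{-1}\mu_j^{1+\alpha}$ are at most $\frac12\mu_{j+1}$. By Lemma~\ref{step}(ii) and induction, $\PP(L_j,\sigma_j,\mu_j)$ holds for all $j$. Lemma~\ref{step}(i) then gives
\[
\int_{B_8}u^{r_c+\eta/4}dx\le\gamma L^{r_c+\eta/4}+\gamma\sum_{j\ge0}L_{j+1}^{r_c+\eta/4}\mu_jL_j^{-r_c}\le\gamma L^{r_c+\eta/4}\le\gamma L^q.\qedhere
\]
\end{proof}

\subsection{The Borderline Exponent}
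When $q=q_1$, a level satisfying \eqref{start} always exists. A single pigeonhole argument would find it below $e^{\gamma X}$. The sharp bound requires an iteration.

\begin{lemma}\label{border}
If $q=q_1$, then \eqref{start} holds for some $L\le\exp(\gamma X^{\alpha/(1+\alpha)})$.
\end{lemma}
\begin{proof}
Write $S=X^{\alpha/(1+\alpha)}$, and choose $t\in[-\frac18,0]$ with $g_+(t)\le8X$. For any $L_*\ge1$, \eqref{sum} gives $\sum_{i\ge1}b(2^iL_*,12,t)\le\gamma X$. So $\PP(L_0,\frac18,\mu_0)$ holds for some $L_0\in[L_*,2^{\lceil S\rceil}L_*]$, where $\mu_0:=\gamma X^{1/(1+\alpha)}\ge1$ does not depend on $L_*$. Note that $\mu_0^\alpha=\gamma S$.

Put $\mu_j=4^{-j/\alpha}\mu_0$, $\sigma_j=\frac14-2^{-j-3}$ and $\delta_j=2^{-j-4}$. Let $j_*$ be the first index with $\mu_j\le\bar\mu$. Then $2^{j_*}\le\gamma X^\gamma$. We can therefore fix $L_*=(\gamma X)^\gamma$ such that $L_*^\eta\ge8^{sp}X/\bar\mu$ and such that \eqref{side} holds for $(L,\mu_j,\delta_j)$ whenever $L\ge L_*$ and $j<j_*$.

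For $j<j_*$ we have $\mu_j>\bar\mu$, and hence
\[
\gamma_1\big(\mu_j+\delta_j^{-1}\mu_j^{1+\alpha}\big)\le\gamma2^j\mu_j^\alpha\mu_{j+1}\le J_j\,\mu_{j+1},\qquad J_j:=\lceil\gamma2^{-j}S\rceil .
\]
By Lemma~\ref{step}(iii), $\PP(L_j,\sigma_j,\mu_j)$ implies $\PP(L_{j+1},\sigma_{j+1},\mu_{j+1})$ for some $L_{j+1}\in[L_j,2^{J_j}L_j]$. Thus $L=L_{j_*}$ satisfies \eqref{start}, and $\log_2L\le\log_2L_*+\lceil S\rceil+j_*+\gamma S\le\gamma S$.
\end{proof}

\section{Proof of Proposition \ref{pr1}}\label{sec:pr1}

By scaling let $k=\rho=1$ and $(x_0,t_0)=(0,0)$. Then $\theta\le\nu$ and $\int_{-\theta}^0g_-\le1$. Put $U_j=B_{1+2^{-j}}$ and $\zeta_j=\zeta_{U_j,2^{-j-1}}$.

Let $l\ge0$ be a level and $w=(l-u)_+$. If $w(x)>0$ and $x\in U_j$, then
\[
\langle u(y)-u(x)\rangle^{p-1}\ge(u(y)-l)_+^{p-1}-(l-u(y))_+^{p-1}.
\]
Also $\D\ge\int w\zeta_j^p\int_{U_j}(u(y)-l)_+^{p-1}|x-y|^{-N-sp}dy\,dx$. We insert these bounds into \eqref{diff2}. We use $|x-y|\le2(1+|y|)$, the inequalities
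\[
(u-l)_+^{p-1}\ge\gamma^{-1}u_+^{p-1}-l^{p-1},\qquad(l-u)_+^{p-1}\le\gamma(l^{p-1}+u_-^{p-1}),
\]
and the fact that $u_-=0$ in $B_{16}$. The result is
\begin{equation}\label{low}
-\E_t(u,w\zeta_j^p)\ge\gamma^{-1}\|w\zeta_j\|_{\chi p}^p+(c_1g_+-c_2g_-)\int w\zeta_j^p\,dx-\gamma2^{jsp}l^p\,|U_j\cap\{u<l\}|,
\end{equation}
where $c_1,c_2>0$ depend only on the data.

Now set
\[
f(z,\lambda)=(\lambda_+^{1/q}-z)_+,\qquad P(z,\lambda)=q\int_z^\infty v^{q-1}f(v,\lambda)\,dv .
\]
The derivative $\partial_\lambda P$ equals $q^{-1}\lambda^{1/q-1}(\lambda-z^q)_+$ for $\lambda>0$ and vanishes for $\lambda\le0$. It is continuous, and $\kappa_1f\le\partial_\lambda P\le\kappa_2f$ with $\kappa_1=\min\{1,1/q\}$ and $\kappa_2=\max\{1,1/q\}$. Let $\Gamma=c_2/\kappa_1$. We claim that $\int_{-\theta}^0g_+<(\Gamma+3)\kappa_2/c_1$, which proves the proposition.

Suppose not. Choose $\eps\le c_1/\kappa_2$ with $\eps\int_{-\theta}^0g_+=\Gamma+3$, and put
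\[
\ell_j(t):=\int_{-\theta}^t(\eps g_+-\Gamma g_-)\,dt'-1+2^{-j},\qquad A_j(t):=U_j\cap\{u^q(\cdot,t)<\ell_j(t)\},\qquad Y_j:=\int_{-\theta}^0|A_j(t)|\,dt .
\]
Then $\ell_j(-\theta)\le0$, $\ell_j\le\Gamma+3$ and $\ell_j(0)\ge2$. With $w=f(u,\ell_j)$ we have $\ell_j'\partial_\lambda P\le(c_1g_+-c_2g_-)w$. Lemma~\ref{chain} with $F=-P$, $\xi=1$, together with \eqref{low}, gives
\[
\sup_t\int P(u,\ell_j)\zeta_j^p\,dx+\int_{-\theta}^0\|w\zeta_j\|_{\chi p}^p\,dt\le\gamma2^{jsp}Y_j .
\]
On $A_{j+1}(t)$ we have $0\le u^q<\ell_j-2^{-j-1}$, so both $w$ and $P$ are at least $\gamma^{-1}2^{-\gamma j}$ there. Consequently
\[
Y_{j+1}\le\sup_t|A_{j+1}(t)|^\kappa\int_{-\theta}^0|A_{j+1}(t)|^{1/\chi}dt\le\gamma2^{\gamma j}Y_j^{1+\kappa}.
\]
Since $Y_0\le|B_2|\nu$, (I1) gives $Y_j\to0$ for small $\nu$. Thus $u^q\ge\lim_j\ell_j$ almost everywhere in $Q_{1,\theta}$. By continuity in time, $u^q(\cdot,0)\ge2$ in $B_1$, which contradicts \eqref{hyp}.\qed

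\section{Proof of Proposition \ref{pr2}}\label{sec:pr2}

By scaling let $\rho=M=\theta=1$ and $(x_0,t_0)=(0,0)$. Let $X$ denote the bracket in the statement, and put $Q(\sigma):=Q_{1+\sigma,(1+\sigma)/2}$. Fix $0\le\sigma<\sigma'<1$, $\delta=(\sigma'-\sigma)/2$ and a level $L\ge1$, and define
\[
\varrho:=\delta^{1+1/(sp)}L^{-d_+/(sp)},\qquad\vartheta:=L^d\varrho^{sp}.
\]
Both numbers are at most $\delta$, so $Q':=Q_{\varrho,\vartheta}(x,t)\subset Q(\sigma')$ for $(x,t)\in Q(\sigma)$. Moreover $L^r\varrho^N\vartheta\ge\delta^\gamma L^{\eps}$, where $\eps:=r-r_c>0$ if $d\ge0$ and $\eps:=r+d>0$ if $d<0$. Hence
\[
Z:=\frac1{\varrho^N\vartheta}\iint_{Q_{2,1}}\Big(\frac uL\Big)^r\le\delta^{-\gamma}L^{-\eps}X .
\]
We split the integral defining $\I(Q')$ into $y\in B_2$ and $y\notin B_2$. On the first part we apply H\"older's inequality for the measure $\varrho^{sp}\vartheta^{-1}(\varrho+|y-x|)^{-N-sp}dy\,dt$, whose mass is at most $\gamma$. On the second part $|y-x|\ge\gamma^{-1}\delta(1+|y|)$. This gives
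\[
\big(\I(Q')/L\big)^q\le\gamma Z^{(p-1)/r}+\gamma\delta^{-N-sp}L^{-q}X .
\]
Thus $Z$ and $\I(Q')/L$ fall below any prescribed constant when $L\ge(\gamma X/\delta)^\gamma$. By scaling, Lemma~\ref{DG} says that $u\le L$ in $Q_{\varrho/2,\vartheta/2}(x,t)$ provided
\begin{equation}\label{small}
\frac1{\varrho^N\vartheta}\iint_{Q'}\Big(\frac uL\Big)^m+\Big(\frac{\I(Q')}L\Big)^q\le\nu_1 .
\end{equation}

First take $r=m$, which is admissible because $m>q>r_c$. The corresponding $X$ is finite, and \eqref{small} holds for large $L$. So $u$ is bounded in every $Q(\sigma)$ with $\sigma<1$.

For general $r$, take $L=\frac12\sup_{Q(\sigma')}u+(\gamma X/\delta)^\gamma$. Then $(u/L)^m\le\gamma(u/L)^{p-1}$ in $Q'$, so the first term in \eqref{small} is at most $\gamma$ times the second, and \eqref{small} holds. Therefore
\[
\sup_{Q(\sigma)}u\le\tfrac12\sup_{Q(\sigma')}u+\big(\gamma X/(\sigma'-\sigma)\big)^\gamma,
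\]
and (I2) on $[0,\frac12]$ completes the proof.\qed

\section{Proof of Theorem \ref{th1}}\label{sec:th1}

Let $(x_0,t_0)=(0,0)$, and let $\nu$ be the constant of Proposition~\ref{pr1}. For $q\le q_1$ we set $\tau_0=1$.

\subsection*{The case $q<q_1$}
By scaling let $k=\rho=1$. Then $2\theta_*=\min\{1/\tau,\nu\}\ge\nu/(1+\tau)$, and Proposition~\ref{pr1} gives $\I(Q_{1,2\theta_*})\le\gamma$. Put
\[
M:=\theta_*^{-\beta}\ge1,\qquad\varrho:=M^{-q/(N+sp)}\le1 .
\]
Since $d-spq/(N+sp)=-1/\beta$, we have $M^d\varrho^{sp}=\theta_*$. For $(x,t)\in Q_{1,\theta_*}$ we have $\varrho+|y-x|\ge\frac12\varrho(1+|y|)$, and so
\[
\I\big(Q_{\varrho,\theta_*}(x,t)\big)^q\le\gamma\varrho^{-N-sp}\,\I(Q_{1,2\theta_*})^q\le\gamma M^q .
\]
Apply Proposition~\ref{pr2} at $(x,t)$ with radius $\varrho$ and $r=p-1>r_c$. For this $r$ the second term in the bracket is at most $\gamma$ times the third, so the bracket is bounded by $\gamma$. Hence $u\le\gamma M\le\gamma(1+\tau)^\beta$ in $Q_{1,\theta_*}$.

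\subsection*{The case $q_1\le q<q_c$}
Decreasing $\theta$ preserves \eqref{hyp}. If $\tau<\tau_0$, we decrease $\theta$ until $\tau=\tau_0$; this does not change $\theta_*$. So we may assume that $\tau\ge\tau_0$, with equality if $q>q_1$. Since $d>0$, we can scale so that $\rho=\theta=1$, and then $k^d=\tau$. Proposition~\ref{pr1}, with $k+\nu^{-1/d}$ in place of $k$, gives \eqref{X} with $X=\gamma\max\{1,k\}^q$.

\emph{Step 1: a level satisfying \eqref{start}.} If $q=q_1$, then $q\alpha/(1+\alpha)=d$, and Lemma~\ref{border} provides such a level with $L\le e^{\gamma\tau}$.

If $q>q_1$, we take $\tau_0\le\frac14$. Then $X$ depends only on the data and not on $\tau_0$. Define $L$ by $L^\eta=8^{sp}X/\bar\mu$. Proposition~\ref{pr1} in the cylinder of height $\nu k^d$ gives $\int_{-\nu k^d}^0g_+\le\gamma k^q$. Hence $g_+(t)\le\gamma k^{p-1}$ for some $t\in[-\frac14,0]$, and
\[
b(L,12,t)\le L^{r_c-p+1}\int_{B_{12}}u(x,t)^{p-1}dx\le\gamma L^{r_c}\tau_0^{(p-1)/d}.
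\]
We fix $\tau_0$ so that this is at most $\bar\mu$. Then \eqref{start} holds with $L\le\gamma$.

\emph{Step 2: the upper bound.} In both cases $X\le L^\eta$. Lemma~\ref{higher} and Proposition~\ref{pr2}, applied in $Q_{8,1/2}(0,-\frac12)$ with the exponent $r_c+\eta/4$, give $u(\cdot,-\frac34)\le\gamma L^\gamma$ in $B_4$.

Let $E(R):=\sup_{-3/4\le t\le0}\int_{B_R}u^{q+1}dx$, which is finite for $R\le3$. For $2\le R-\delta<R\le3$, \eqref{basic} and H\"older's inequality yield
\[
E(R-\delta)\le\gamma L^\gamma+\gamma\delta^{-sp}E(R)^{\frac p{q+1}}+\gamma\delta^{-N-sp}XE(R)^{\frac1{q+1}}\le\tfrac12E(R)+(\gamma L/\delta)^\gamma,
\]
because $p<q+1$. By (I2), $E(2)\le\gamma L^\gamma$. Proposition~\ref{pr2} with the exponent $q+1$, applied in $Q_{2,1/4}(0,t)$ for $t\in[-\frac12,0]$, gives $u\le\gamma L^\gamma$ in $Q_{1,1/2}$. Since $k\ge\tau_0^{1/d}$, this is \eqref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
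We use Theorem~\ref{th1} with the height $A\theta$ and with $k=2\eps u_0$, $0<\eps\le1$, so that $\tau=(2\eps)^d/A$.

If $d\le0$, let $a=2^{d-1}\nu$ and $A=3a$. Then $H(\tau)k\le\gamma\eps^{1+d\beta}u_0$, and the exponent is positive by \eqref{power}. If $d>0$, let $A=2^d/\tau_0$. Then $H(\tau)k\le\gamma\eps u_0$. In either case fix $\eps_0\in(0,1)$ such that $H(\tau)k<u_0$ for $\eps=\eps_0$, and if $d>0$ put $a=\frac12\nu(2\eps_0)^d$. For $\eps\in\{\eps_0,1\}$ we then have $\theta_*\ge a\theta$. Take $C\ge1/\eps_0$.

With $\eps=1$, Theorem~\ref{th1} and Proposition~\ref{pr1} at the time $t_0$ give the left inequalities in \eqref{cor1} and \eqref{cor2}. Suppose that $\inf_{B_\rho(x_0)}u(\cdot,t_1)\le\eps_0u_0$ for some $t_1\in[t_0,t_0+a\theta]$. Then Theorem~\ref{th1} at the time $t_1$, with $\eps=\eps_0$, would give $u(x_0,t_0)<u_0$. This proves \eqref{cor1}.

For the last inequality let $u_0=\rho=1$ and $(x_0,t_0)=(0,0)$. Let $M>0$ and $\varrho\le\frac12$ satisfy $M^d\varrho^{sp}\le a/4$, and apply Proposition~\ref{pr2} with these values and $r=m$. As $u\le\gamma$ in $Q_{1,a}$, the bracket is at most $1+c(M,\varrho)\I(Q_{1,a/4})^q$. Thus
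\[
1\le\gamma M\big[1+c(M,\varrho)\I(Q_{1,a/4})^q\big]^\gamma .
\]
Choosing $\gamma M=\frac12$, and then $\varrho$, bounds $\I(Q_{1,a/4})$ from below.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec:sharp}

Here $K=|x-y|^{-N-sp}$. Fix $v_0\in C_c^\infty(B_3)$ with $0\le v_0\le1$ and $v_0=1$ in $B_2$, and let $R\ge16$. No constant below depends on $R$.

\emph{Step 1: the examples.} There is a solution
\[
u\in C([0,1];L^{q+1}(B_R))\cap L^\infty(0,1;W_0^{s,p}(B_R))
\]
with $u(\cdot,0)=v_0$, which satisfies the weak formulation with $U=B_R$ and
\begin{equation}\label{mass}
0\le u\le1,\qquad\int_{\R^N}u^q(x,t)\,dx\le\gamma .
\end{equation}
Existence is known \cite{KMNY}. We recall the construction, since it also gives \eqref{mass}. For $h>0$ and $i\ge1$ let $v_i$ be the unique minimizer of
\[
\int\Big(\frac{|v|^{q+1}}{q+1}-v_{i-1}^qv\Big)dx+\frac h{2p}[v]^p\quad\text{over }W_0^{s,p}(B_R)\cap L^{q+1}(B_R).
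\]
Truncation shows that $0\le v_i\le1$, and $\int(v_i^q-v_{i-1}^q)\varphi+h\E(v_i,\varphi)=0$ for all admissible $\varphi$. Taking $\varphi=\min\{v_i/\eps,1\}$ and letting $\eps\to0$ gives $\int v_i^q\le\int v_{i-1}^q$. Taking $\varphi=v_i-v_{i-1}$ gives
\[
(\gamma h)^{-1}\big\|v_i^{(q+1)/2}-v_{i-1}^{(q+1)/2}\big\|_2^2+[v_i]^p\le[v_{i-1}]^p .
\]
So the piecewise constant interpolants $u_h$ are bounded in $L^\infty(W_0^{s,p})$, and
\[
\|u_h^{(q+1)/2}(t)-u_h^{(q+1)/2}(t')\|_2\le\gamma(|t-t'|+h)^{1/2}.
\]
By the compact embedding and the Arzel\`a--Ascoli argument, a subsequence converges in $L^{q+1}$ uniformly in $t$, and almost everywhere, to a limit $u\in C([0,1];L^{q+1})$. The functions $\langle u_h(x,t)-u_h(y,t)\rangle^{p-1}|x-y|^{-(N+sp)/p'}$ are bounded in $L^{p'}$ and converge almost everywhere, hence weakly. Thus $u$ is a solution.

Since $u\zeta^p\in L^p(0,1;W_0^{s,p}(B_R))$ for any cutoff $\zeta$, the proof of \eqref{basic} applies to every bounded open $U\subset\R^N$. By continuity we may take $t_1=0$.

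\emph{Step 2: the peak persists.} Apply Lemma~\ref{chain} with $F=-P(\cdot,1)$ from Section~\ref{sec:pr1}, and \eqref{low} with $l=1$, $j=0$. Since $v_0=1$ in $B_2$, we get $\int_{B_1}P(u(x,t_0),1)\,dx\le\gamma t_0$. So for all small $t_0$,
\begin{equation}\label{peak}
\sup_{B_1}u(\cdot,t_0)\ge\tfrac12 .
\end{equation}

\emph{Step 3: decay.} Put $\psi(\rho)=1$ for $\rho\le1$, and for $\rho\ge1$ put
\[
\psi(\rho):=\begin{cases}\rho^{-(N+sp)/q},&q<q_1,\\ \rho^{-sp/d}(1+\log\rho)^{1/d},&q=q_1,\\ \rho^{-sp/d},&q>q_1.\end{cases}
\]
Let $\Lambda\ge1$ be the smallest number such that
\[
\sup_{0\le t\le t_0}\fint_{B_{2\rho}\setminus B_\rho}u^{q+1}dx\le(\Lambda\psi(\rho))^{q+1}\quad\text{for all }\rho\ge1 .
\]
It is finite, because $u$ is bounded and vanishes outside $B_R$. For $\rho\ge6$ we use \eqref{basic} with $U=B_{4\rho}\setminus\overline B_{\rho/2}$ and $\delta=\rho/2$. As $v_0=0$ in $U$, we obtain
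\begin{equation}\label{ann}
\sup_{t\le t_0}\fint_{B_{2\rho}\setminus B_\rho}u^{q+1}dx\le\gamma t_0\sup_{t\le t_0}\bigg[\rho^{-sp}\fint_Uu^pdx+\fint_Uu\,dx\int_{\R^N}\frac{u^{p-1}\,dy}{(\rho+|y|)^{N+sp}}\bigg].
\end{equation}
We claim that the bracket is at most $\gamma(\Lambda\psi(\rho))^{q+1}$. Note that $\fint_Uu\le\gamma\Lambda\psi(\rho)$.

If $d\le0$, then $u^p\le u^{q+1}$ and $u^{p-1}\le u^q$. By \eqref{mass} the last integral in \eqref{ann} is at most $\gamma\rho^{-N-sp}=\gamma\psi(\rho)^q$, and the claim follows.

If $d>0$, H\"older's inequality on dyadic annuli bounds the bracket by
\[
\gamma\Lambda^p\bigg[\rho^{-sp}\psi(\rho)^p+\psi(\rho)\int_{\R^N}\frac{\psi(|y|)^{p-1}\,dy}{(\rho+|y|)^{N+sp}}\bigg].
\]
In all three cases $\rho^{-sp}\le\psi(\rho)^d$. This controls the first term, and also the part $|y|>\rho$ of the integral, which is at most $\gamma\rho^{-sp}\psi(\rho)^{p-1}$. For the remaining part,
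\[
\int_{B_\rho}\psi(|y|)^{p-1}dy\le\gamma\begin{cases}1,&q<q_1,\\(1+\log\rho)^{q/d},&q=q_1,\\ \rho^{N-sp(p-1)/d},&q>q_1,\end{cases}
\]
and in each case the right side equals $\gamma\rho^{N+sp}\psi(\rho)^q$. As $\Lambda^p\le\Lambda^{q+1}$, the claim follows.

For $\rho\le6$ we simply use $u\le1$. Altogether $\Lambda^{q+1}\le\gamma+\gamma t_0\Lambda^{q+1}$. Fix $t_0\in(0,1)$ so small that this gives $\Lambda\le\gamma$ and that \eqref{peak} holds. Then, for some $\gamma_2$,
\[
\inf_{B_\rho}u(\cdot,t_0)\le\gamma_2\psi(\rho)\qquad\text{for all }\rho\ge2 .
\]

\emph{Step 4: conclusion.} Constant solutions show that $H^*\ge1$. The function $H^*$ is nondecreasing, since $\theta$ may be decreased in \eqref{hyp}. Take $\rho\ge2$, $R=16\rho$, $\theta=t_0/2$ and $k=\gamma_2\psi(\rho)$. Then \eqref{hyp} holds at $(0,t_0)$, and \eqref{peak} gives
\[
H^*(\tau)\ge\frac1{2\gamma_2\psi(\rho)},\qquad\tau=\gamma\,\psi(\rho)^d\rho^{sp}.
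\]
If $q<q_1$, then $\tau=\gamma\rho^{N(q_1-q)/q}$ and $1/\psi(\rho)\asymp\tau^\beta$, which proves (1). If $q=q_1$, then $\tau=\gamma(1+\log\rho)$, which proves (2). If $q>q_1$, then $\tau=:\tau_1$ does not depend on $\rho$, and letting $\rho\to\infty$ proves (3).

Finally let $q\ge q_c$, that is, $Nd/q\ge sp$. Take $R=16\cdot2^n$. By \eqref{mass}, there is $\rho=2^i$ with $1\le i\le n$ such that $\int_{B_\rho\setminus B_{\rho/2}}u^q(x,t_0)\,dx\le\gamma/n$. So \eqref{hyp} holds with $k=\gamma(n\rho^N)^{-1/q}$, and
\[
\tau=\gamma n^{-d/q}\rho^{sp-Nd/q}\le\gamma n^{-d/q},\qquad H^*(\tau)\ge(2k)^{-1}\ge\gamma^{-1}n^{1/q}.
\]
Letting $n\to\infty$ and using the monotonicity of $H^*$ proves (4).\qed

\section{Proof of Theorem \ref{th3}}\label{sec:sub}

We show that a small infimum forces the supremum to drop, and then iterate as in De Giorgi's proof of H\"older continuity.

\begin{lemma}\label{drop}
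Let $d>0$. There are $\eps,\vartheta,\omega\in(0,1)$, depending only on the data, such that if $u$ is a solution, $u\le1$ in $Q_{16,1}$, and \eqref{hyp} holds at $(0,0)$ with $\rho=\theta=1$ and $k=\eps$, then $u\le1-\omega$ in $Q_{1,\vartheta/2}$.
\end{lemma}
\begin{proof}
Let $\vartheta=\nu\eps^d$. By Proposition~\ref{pr1}, $\int_{-\vartheta}^0g_+\le\gamma\eps^{p-1}\vartheta$. With $c\in(0,\frac12]$ and $\Gamma>0$ to be chosen, put
\[
\ell_j(t):=1-c(t+\vartheta)+\Gamma\int_{-\vartheta}^tg_+\,dt'+\tfrac18c\vartheta(1-2^{-j}),\qquad t\in[-\vartheta,0].
\]
Take $U_j,\zeta_j$ from Section~\ref{sec:pr1}, and let
\[
w=(u-\ell_j)_+,\qquad A_j(t)=U_j\cap\{u(\cdot,t)>\ell_j(t)\},\qquad F(z,\lambda)=q\int_0^zv^{q-1}(v-\lambda)_+dv .
\]
In $B_{16}$ we have $w\le c\vartheta$ and $w(\cdot,-\vartheta)=0$. Where $w>0$ we have $\frac12\le\ell_j<u\le1$, so $F\asymp w^2$ and $-\partial_\lambda F\asymp w$.

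Since $(\ell_j-u)_+^{p-1}\ge\gamma^{-1}-u^{p-1}$ in $B_1$, we have $\D\ge(\gamma^{-1}-\gamma g_+)\int w\zeta_j^p$. Splitting $U_j^c$ at $|y|=16$ gives $\T\ge-\gamma(2^{jsp}(c\vartheta)^{p-1}+g_+)\int w\zeta_j^p$. By \eqref{diff2},
\[
\E_t(u,w\zeta_j^p)\ge\gamma^{-1}\|w\zeta_j\|_{\chi p}^p+(c_3-c_4g_+)\int w\zeta_j^p\,dx-\gamma2^{jsp}(c\vartheta)^p|A_j(t)|,
\]
where $c_3,c_4>0$ depend only on the data. Fix $c$ small and $\Gamma$ large, so that
\[
\ell_j'\partial_\lambda F=(c-\Gamma g_+)|\partial_\lambda F|\le(c_3-c_4g_+)w .
\]
On $A_{j+1}(t)$ we have $w\ge2^{-j-4}c\vartheta$. With $Y_j=\int_{-\vartheta}^0|A_j(t)|\,dt$, Lemma~\ref{chain} therefore gives
\[
\vartheta^{2-p}\sup_t|A_{j+1}(t)|+\int_{-\vartheta}^0|A_{j+1}(t)|^{1/\chi}dt\le\gamma2^{\gamma j}Y_j .
\]
Hence $Z_j:=\vartheta^{p-2}Y_j$ satisfies $Z_{j+1}\le\gamma2^{\gamma j}Z_j^{1+\kappa}$ and $Z_0\le\gamma\vartheta^{p-1}$. For small $\eps$, (I1) gives $u\le\lim_j\ell_j$ in $Q_{1,\vartheta}$. For $t\ge-\vartheta/2$ this limit is at most $1-\frac38c\vartheta+\gamma\eps^{p-1}\vartheta$. We conclude with $\omega=c\vartheta/4$, after decreasing $\eps$ if necessary.
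\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By scaling let $M=\rho=\theta=1$ and $(x_0,t_0)=(0,0)$. We may assume that $k\le1$. By Proposition~\ref{pr1}, $\int_{-\nu k^d}^0g_+\le\gamma k^q$, so $g_+(t_*)\le\gamma k^{p-1}$ for some $t_*\in[-\nu k^d,0]$. Since $u\le1$, \eqref{basic} with $U=B_3$ and $\delta=1$ gives
\begin{equation}\label{slice}
\int_{B_2}u^{q+1}(x,0)\,dx\le\gamma g_+(t_*)+\gamma\int_{t_*}^0g_+\,dt\le\gamma k^{p-1}.
\end{equation}
Fix $\lambda\le\frac1{16}$ with $\lambda^{sp}\le\vartheta/2$. For $x\in B_1$ put
\[
\rho_j=\tfrac12\lambda^j,\qquad M_j=(1-\omega)^j,\qquad\theta_j=M_j^d\rho_j^{sp},\qquad Q_j=Q_{16\rho_j,\theta_j}(x,0).
\]
Then $u\le M_0$ in $Q_0$. By \eqref{slice}, and because $u_-=0$ in $B_{16}$,
\[
\inf_{B_{\rho_j}(x)}u(\cdot,0)+\Tail\big(u_-,Q_{\rho_j,\theta_j}(x,0)\big)\le k_j:=\gamma\big(\lambda^{-jN}k^{p-1}\big)^{1/(q+1)}.
\]
By the rescaled Lemma~\ref{drop}, if $u\le M_j$ in $Q_j$ and $k_j\le\eps M_j$, then $u\le M_{j+1}$ in $Q_{j+1}$. Let $j$ be the first index with $k_j>\eps M_j$; it does not depend on $x$. Then $u\le M_j$ in $Q_j$. Since $\lambda^j$ is a fixed positive power of $M_j$, the inequality $k_j>\eps M_j$ gives $M_j\le\gamma k^{\sigma_0}$ for some $\sigma_0\in(0,1)$ depending only on the data. As $x\in B_1$ is arbitrary, the theorem follows.
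\end{proof}

\end{document}
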